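\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\link}{link}
\newcommand{\fraM}{{\mathfrak M}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calS}{\mathcal S}
\newcommand{\mac}[1]{^{\langle #1\rangle}}

\begin{document}
\title[Buchsbaum Stanley--Reisner rings]{Buchsbaum Stanley--Reisner rings with prescribed Hilbert function and local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the inequalities of Novik and Swartz characterize the face numbers and Betti numbers of Buchsbaum simplicial complexes, in every dimension, up to an error term of lower order. The order of this error term is optimal. It follows that the least number of vertices of a Buchsbaum complex with given Betti numbers is determined up to an additive constant depending only on the dimension. We also solve an existence problem of Goto and Yoshida, on Buchsbaum Stanley--Reisner rings with linear resolution, up to an additive constant in the codimension, and we show that the constant cannot be omitted.
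\end{abstract}
\maketitle

\section{Introduction}

This paper is about the Hilbert functions and the local cohomology which a Buchsbaum Stanley--Reisner ring can have. We begin with the history of the question.

\medskip
In 1977, Stanley \cite{St1} proved that nonnegative integers $1,h_1,\ldots,h_d$ form the $h$-vector of a $(d-1)$-dimensional Cohen--Macaulay complex if and only if they satisfy Macaulay's inequalities $h_{j+1}\le h_j\mac{j}$. For a Buchsbaum complex $\Delta$ the Betti numbers $b_j=\dim_k\widetilde H_{j-1}(\Delta;k)$ enter as well. In 1981, Schenzel \cite{Sc} found the numbers $h'_j$ which replace the $h_j$; together with the $b_j$ they determine all face numbers. In 2009, Novik and Swartz \cite{NS}, improving on \cite{No}, proved that
\begin{equation}\label{eq:NS}
 h'_j\ge\binom dj b_j,\qquad h'_{j+1}\le\Bigl(h'_j-\binom dj b_j\Bigr)\mac{j}\qquad(1\le j<d),
\end{equation}
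and they asked whether there are further restrictions \cite[Problem 7.10]{NS}. We call a pair $(a,b)$ of vectors in $\Z_{\ge0}^d$ \textit{admissible} if $a_d=b_d$ and \eqref{eq:NS} holds with $a_j$ in place of $h'_j$.

For simplicial posets, where only the first inequality is present, Browder and Klee \cite{BK} proved its sufficiency. Much less is known for simplicial complexes. Murai \cite{Mu} determined the $h$-vectors for $d=3$. He also observed, using \cite{TY3}, that admissibility is not sufficient when the Betti numbers are prescribed.

An extremal case of \eqref{eq:NS} is the theory of minimal multiplicity of Terai and Yoshida \cite{TY1} and of Goto and Yoshida \cite{GY}. If $k[\Delta]$ is Buchsbaum of codimension $c$ and has $q$-linear resolution, $2\le q\le d$, then
\[
 b_{q-1}\le h_{c,d,q}:=\binom{c+q-2}{q-1}\Big/\binom d{q-1},
\]
and equality means that $k[\Delta]$ has minimal multiplicity. Problem 5.13 of \cite{GY} asks for such a complex with $b_{q-1}=h$, for every $c\ge2$ and every integer $0\le h\le h_{c,d,q}$. The case $d=3$ is settled in \cite{Ha,TY2}, and duals of cyclic polytopes give $h=1$ \cite{TY1}. For $q=d$, Abu-Fraiha and Meshulam \cite{AM} showed that the bound on $b_{d-1}$ is asymptotically tight.

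\medskip
Our purpose is to prove a converse of \eqref{eq:NS}, for all dimensions and all Betti numbers at once, with an error term of the smallest possible order.

\medskip
The paper is arranged as follows. Section 2 collects the results we quote. Section 3 contains a tiling theorem. In Section 4 we use it to attach many handles to one shellable complex, and we prove that every admissible pair which satisfies \eqref{eq:NS} with a small margin is realized exactly (Theorem \ref{Real}). This gives the main result.

\medskip\noindent
{\bf Theorem \ref{Main} (Characterization up to an error term).}
For each $d\ge2$ there is a constant $C'$ with the following property. For every admissible pair $(a,b)$ there is a $(d-1)$-dimensional complex $\Delta$, Buchsbaum over every field, such that
\[
 b_j(\Delta)=b_j,\qquad a_j\le h'_j(\Delta)\le a_j+C'a_j^{\,1-1/j}\qquad(1\le j\le d).
\]

\medskip
Here $a_1^0=1$, and $h'_1+d$ is the number of vertices. So the lower bound on the number of vertices which \eqref{eq:NS} gives for prescribed Betti numbers is always attained up to an additive constant.

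Section 5 contains applications and examples. First we treat the problem of Goto and Yoshida.

\medskip\noindent
{\bf Theorem \ref{Linear} (Linear resolutions).}
There is a constant $c_0=c_0(d)$ such that the complexes asked for in \cite[Problem 5.13]{GY} exist whenever $c>c_0$ and $0\le h\le h_{c-c_0,d,q}$.

\medskip
The problem as posed has a negative answer: there is no such complex for $(c,d,q,h)=(20,15,3,2)$, nor for infinitely many other parameters (Proposition \ref{Pell}). Finally, we show that for $d\ge4$ the error term in Theorem \ref{Main} cannot be replaced by $o(a_j^{1-1/j})$ (Theorem \ref{Sharp}). Our results leave undecided the pairs that lie inside the margin; see Question \ref{Open}.

\section{Preliminaries}

Let $k$ be an infinite field and let $d\ge2$. We write $[n]=\{1,\ldots,n\}$, and $F-v$ for $F\setminus\{v\}$. Constants implied by $O(\cdot)$ depend only on $d$, unless we say otherwise.

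Let $\Delta$ be a $(d-1)$-dimensional simplicial complex and put $A=k[\Delta]$. The Hilbert series of $A$ is
\[
 \sum_{F\in\Delta}\Bigl(\frac t{1-t}\Bigr)^{|F|}=\frac{h_0+h_1t+\cdots+h_dt^d}{(1-t)^d}.
\]
We put $b_j(\Delta)=\dim_k\widetilde H_{j-1}(\Delta;k)$ and
\begin{equation}\label{eq:hprime}
 h'_j(\Delta)=h_j+\binom dj\sum_{i=1}^{j-1}(-1)^{j-i-1}b_i(\Delta).
\end{equation}
By Euler's formula, $h'_d=b_d$. Let $\fraM$ be the graded maximal ideal of $A$, and let $Q$ be generated by a linear system of parameters.

\begin{thm}[Schenzel \cite{Sc}]\label{Schenzel}
The ring $A$ is Buchsbaum if and only if $\Delta$ is pure and all vertex links are Cohen--Macaulay. In this case $H^j_{\fraM}(A)$ has length $b_j(\Delta)$ for $j<d$, and $\dim_k[A/Q]_j=h'_j(\Delta)$ for all $j$, where $h'_j=0$ for $j>d$.
\end{thm}

\begin{thm}[Novik--Swartz {\cite[Theorems 3.5 and 4.3]{NS}}]\label{NovikSwartz}
If $A$ is Buchsbaum, then $(h'(\Delta),b(\Delta))$ is admissible.
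\end{thm}

Macaulay's function $x\mapsto x\mac j$ is increasing and sends $\binom{y+j-1}j$ to $\binom{y+j}{j+1}$ for integers $y\ge0$. It is convenient to put $\|x\|_j=(j!\,x)^{1/j}$.

\begin{lemma}\label{Norm}
For integers $x\ge0$ and $1\le j<d$ we have $\bigl|\,\|x\mac j\|_{j+1}-\|x\|_j\,\bigr|\le d$.
\end{lemma}

\begin{proof}
Choose $y$ with $\binom{y+j-1}j\le x<\binom{y+j}j$. Then both numbers lie between $y$ and $y+j+1$.
\end{proof}

A list of $d$-sets $F_0,F_1,\ldots$ with subsets $\sigma_i\subseteq F_i$ is a \textit{shelling} if
\begin{enumerate}
\item[(S1)] for each $v\in\sigma_i$, the set $F_i-v$ lies in an earlier member of the list;
\item[(S2)] $\sigma_i$ lies in no earlier member of the list.
\end{enumerate}
The complex generated by the list is then Cohen--Macaulay over every field, and its links are shellable. Its number $h_j$ counts the $\sigma_i$ of size $j$. Its reduced integral homology is free of rank $h_d$ and lies in dimension $d-1$. See \cite{St2}.

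Finite sets of integers of the same size are ordered \textit{colexicographically}: the later set contains the largest element of the symmetric difference. The next lemma is the shelling argument of Bj\"orner, Frankl and Stanley \cite{BFS}.

\begin{lemma}\label{Colex}
Let $p\le d$, and suppose that $a_{j+1}\le a_j\mac j$ for $1\le j<p$. For $1\le j\le p$ let $\calS_j$ consist of the first $a_j$ subsets of size $j$ of $\{d-j+2,d-j+3,\ldots\}$, and let $\calS_0=\{\emptyset\}$. If $v\in\sigma\in\calS_j$, then $[d-j+1]\cup(\sigma-v)=[d-i]\cup\tau$ for some $i<j$ and $\tau\in\calS_i$.
\end{lemma}

\begin{proof}
Associate to a $d$-set $\{f_1<\cdots<f_d\}$ of positive integers the monomial $\prod_t x_{f_t-t}$, where $x_0=1$. The sets $[d-j]\cup\sigma$ with $\sigma\in\calS_j$ correspond to the first $a_j$ monomials of degree $j$ in reverse lexicographic order. By Macaulay's theorem these monomials, for $0\le j\le p$, form an order ideal. It is also closed under lowering indices. The monomial of $[d-j+1]\cup(\sigma-v)$ arises from that of $[d-j]\cup\sigma$ by deleting one variable and lowering the indices of the preceding ones by one.
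\end{proof}

\section{Tilings by discrete simplices}

Fix integers $j\ge1$ and $m\ge0$, and put $D=\binom{m+j}j$. In this section, implied constants depend only on $j$ and $m$.

\begin{defn}\label{Tile}
A \textit{tile of width $m$} in $X_1\times\cdots\times X_j$ is a tuple $P=(P_1,\ldots,P_j)$ of injections $P_i\colon\{0,\ldots,m\}\to X_i$. It \textit{covers} the $D$ points
\[
 (P_1(l_1),\ldots,P_j(l_j)),\qquad l_1+\cdots+l_j\le m.
\]
The point with $l_i=m$ is its \textit{$i$-th corner}. A \textit{tiling} is a set of tiles which covers every point exactly once. If all the $X_i$ are equal, we call $P$ \textit{separated} if $P_i(l)=P_{i'}(l')$ with $i\ne i'$ happens only when $l=l'=0$ or $\max\{l,l'\}=m$.
\end{defn}

The $i$-th corner is the only point which involves $P_i(m)$. So it can be moved in the $i$-th direction without disturbing the other points, and this is the source of flexibility in the following result.

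\begin{prop}\label{Tiling}
Let $j\ge2$ and $m\ge1$. There is an integer $L$ such that, for every sufficiently large multiple $N$ of $L$, the cube $[N]^j$ has a tiling by separated tiles of width $m$.
\end{prop}

We need two lemmas. The first also follows from Keevash's theorem on partite designs \cite{Ke}. We give a direct proof, which turns a uniform multiple cover into a tiling by means of an extra coordinate, in the spirit of \cite{GLT}.

\begin{lemma}\label{Box}
For all $j$ and $m$, some cube $[L]^j$ has a tiling of width $m$.
\end{lemma}

\begin{proof}
The case $j=1$ is clear. By induction, and by passing to a common multiple, choose $L>m$ such that $[L]^{j-1}$ has a tiling of each width $w\le m$. Let $\Phi$ be the set of all tiles of width $m$ in $[L]^{j-1}$. Call a subset of $\Phi$ a \textit{$w$-layer} if the restrictions of its members to $\{0,\ldots,w\}$ form a tiling of width $w$. There is a $w$-layer for each $w\le m$.

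The product of $j-1$ symmetric groups acts transitively on $\Phi$. Applying all its elements to one $w$-layer gives a list of $w$-layers which contains every member of $\Phi$ equally often. Hence there is an integer $\mu$ such that, for each $w$, the set $\Phi\times[\mu]$ can be partitioned into copies of $w$-layers. Let $Y$ be the disjoint union of these $m+1$ partitions. Extend each $P\in\Phi\times[\mu]$ by letting $P_j(l)\in Y$ be the $(m-l)$-layer which contains it. The resulting tiles tile $[L]^{j-1}\times Y$, and so the cube of side $L|Y|$ has a tiling.
\end{proof}

The second lemma is a greedy argument of a kind familiar in design theory \cite{GKLO}. Let $j\ge2$ and $\theta=1-1/j$. A set $X\subseteq[M]^j$ is \textit{sparse} if, for all $I\subsetneq[j]$ and $y\in[M]^I$, only $O(M^{\theta(j-|I|)})$ of its points restrict to $y$. A \textit{pattern} is a $j$-tuple whose entries are constants from $[M]$ or variables, with at least one variable and no variable repeated. A \textit{task} is a set of $O(1)$ patterns, which may share variables.

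\begin{lemma}\label{Greedy}
Let $X$ be sparse. Consider a family of tasks such that, for all $I\subsetneq[j]$ and $y\in[M]^I$, only $O(M^{\theta(j-|I|)})$ tasks contain a pattern whose entries on $I$ are the constants $y$. If $M$ is large, then the variables of each task can be given values, different from each other and from the constants of that task, so that all the resulting points are distinct, lie outside $X$, and form a sparse set together with $X$.
\end{lemma}

\begin{proof}
Treat the tasks one at a time, adding the new points to $X$. For $I\subseteq[j]$, call $y\in[M]^I$ \textit{full} if at least $M^{\theta(j-|I|)}$ points of the current set restrict to $y$. We impose the following rule: no pattern, restricted to a set $I$ which contains the position of a variable, receives a full value. For $I=[j]$ this says that the new points are not yet in $X$. Once $y$ is full, points are added over it only by tasks in which $y$ occurs as constants. So the rule keeps $X$ sparse, with a constant which is known in advance.

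To see that the rule can be obeyed, fix a pattern and a set $I$ as above, and let $J\subsetneq I$ be the set of positions of constants in $I$. The number of full $y\in[M]^I$ which extend these constants is
\[
 O\bigl(M^{\theta(j-|J|)}/M^{\theta(j-|I|)}\bigr)=o\bigl(M^{|I|-|J|}\bigr).
\]
Hence random values obey the rule, and differ from each other and from the constants, with probability $1-o(1)$. Different patterns of the task then give different points.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{Tiling}$]
Take $L$ from Lemma \ref{Box} and identify $[N]$ with $[L]\times[M]$. Call the second component of an element its \textit{index}. Every point of $[N]^j$ has an index vector $u\in[M]^j$. The points with a given index vector form a \textit{box}, which is a copy of $[L]^j$. A box is \textit{regular} if the entries of $u$ are distinct. A tile inside a regular box is separated.

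\smallskip\noindent
{\bf Step 1.} We cover the boxes which are not regular, in rounds $\nu=1,\ldots,j-1$, starting with $X=\emptyset$. The \textit{targets} of round $\nu$ are the points which are still uncovered and whose index vector has exactly $\nu$ distinct entries. For a target $x$ with index vector $u$, choose $i$ such that the entry $u_i$ is repeated. Form a tile with $P_i(m)=x_i$ and $P_{i'}(0)=x_{i'}$ for $i'\ne i$. Each of its other entries has the form $(1,\xi)$, with a variable $\xi$ of its own. The $i$-th corner of this tile is $x$. The index vectors of the other $D-1$ points form a task, and all of them have a variable in position $i$.

Since $u_i$ equals another entry of $u$, only $O(M^{j-|I|-1})$ tasks have given constants on $I$. As $j-|I|-1\le\theta(j-|I|)$, Lemma \ref{Greedy} applies. The tiles obtained are separated. Their points other than the targets lie in distinct boxes, new to $X$, whose index vectors have more than $\nu$ distinct entries. Hence all tiles chosen so far are disjoint. After the last round every box which is not regular is covered, the set $X$ is sparse, and the regular boxes outside $X$ are untouched.

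\smallskip\noindent
{\bf Step 2.} The number of points in a box is divisible by $D$. Hence so is the number of uncovered points in the boxes of $X$. Divide these points into groups $x^1,\ldots,x^D$. For each group take a tile $T$, with points $z^1,\ldots,z^D$, and $D$ further points $w^1,\ldots,w^D$. Every entry of $T$ and every coordinate of a point $w^e$ has the form $(1,\xi)$, with a variable $\xi$ of its own. Changing one coordinate at a time, pass from $x^e$ to $w^e$ and then to $z^e$:
\[
 x^e=y^0,\ y^1,\ \ldots,\ y^j=w^e,\ \ldots,\ y^{2j}=z^e.
\]
The index vectors of $y^1,\ldots,y^{2j}$, for all $e$, are distinct patterns and form a task. Since $X$ is sparse, Lemma \ref{Greedy} applies again. It places all these points in distinct untouched regular boxes.

Suppose that $y^t$ differs from $y^{t-1}$ in coordinate $i$. By Lemma \ref{Box}, after permuting $[L]$ in each factor, the box of $y^t$ has a tiling in which $y^t$ is an $i$-th corner. Move this corner to $y^{t-1}$; the tile remains separated. Doing this for all $t$ and $e$, and adding $T$, we cover exactly the points $x^1,\ldots,x^D$ and the boxes used by their task. The remaining boxes are regular and untouched, and we tile them by Lemma \ref{Box}.
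\end{proof}

\section{Realization}

The aim of this section is the following theorem. For $p=d$ and $b_1=0$ it is the existence part of Stanley's theorem.

\begin{thm}\label{Real}
There is a constant $C=C(d)$ with the following property. Let $(a,b)$ be admissible, and let $2\le p\le d$ be such that $b_j=0$ for $2\le j<p$. Put
\[
 g_j=a_j-\binom djb_j-\bigl\lceil Ca_j^{\,1-1/j}\bigr\rceil .
\]
Suppose that $g_j\ge0$ and $a_{j+1}\le g_j\mac j$ for every $p\le j<d$ with $(b_j,a_{j+1})\ne(0,0)$. Then there is a pure $(d-1)$-dimensional complex $\Delta$, with shellable vertex links and torsion-free homology, such that $h'(\Delta)=a$ and $b(\Delta)=b$.
\end{thm}

We first describe the pieces which carry the homology. Let $2\le j<d$ and $m=d-j$. Let $R_1,\ldots,R_j$ be pairwise disjoint \textit{rows}, that is, sequences $R_i(0),\ldots,R_i(m)$ of distinct integers. For $l\in\Z_{\ge0}^j$ with $|l|=l_1+\cdots+l_j\le m$, put
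\[
 U_l=\{R_i(e):1\le i\le j,\ 0\le e\le l_i\}.
\]
The \textit{handle of degree $j$} on these rows is the complex $K$ generated by the $d$-sets $U_l$ with $|l|=m$. Let $\partial K$ be the subcomplex of faces which miss at least one row; all its facets have $d-1$ elements. The \textit{transversals} of $K$ are its $j$-element faces which meet every row. They are the $\binom dj$ points of the tile $(R_1,\ldots,R_j)$. A face lies outside $\partial K$ if and only if it contains a transversal.

For $d=3$ these are the pairs of triangles used in \cite{Ha,Mu}. In general a handle has the same numerical effect as the posets $X(j-1,d)$ of \cite{BK}, which are related to the complexes of \cite{KN}.

\begin{lemma}\label{Handle}
Let $\Gamma$ be a pure $(d-1)$-dimensional complex with shellable vertex links, and suppose that $\Gamma\cap K=\partial K$. Then the following hold.
\begin{enumerate}
\item The vertex links of $\Gamma\cup K$ are shellable.
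\item $H_*(K,\partial K;\Z)$ is a copy of $\Z$ in dimension $j-1$.
\item $h_i(\Gamma\cup K)-h_i(\Gamma)$ equals $(-1)^{i-j}\binom di$ for $i\ge j$, and $0$ for $i<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By symmetry it is enough to consider $v=R_1(e)$. The new facets through $v$ are the $U_l$ with $|l|=m$ and $l_1\ge e$. List them by decreasing $l_1$, and put $\sigma_l=\{R_i(l_i):i\ge2\}$. Let $i\ge2$. If $l_i=0$, then $U_l-R_i(l_i)$ lies in $\partial K$. Otherwise it lies in the earlier facet obtained by lowering $l_i$ and raising $l_1$. The transversal $\sigma_l\cup\{v\}$ is not in $\Gamma$. It lies in $U_{l'}$ only if $l'_i\ge l_i$ for all $i\ge2$, and hence in no earlier facet. So the sets $U_l-v$ continue a shelling of $\link_\Gamma v$.

(2) The faces outside $\partial K$ are partitioned into the intervals
\[
 \{F:\{R_1(l_1),\ldots,R_j(l_j)\}\subseteq F\subseteq U_l\},\qquad |l|\le m.
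\]
Filter the relative chain complex by $|l|$. Each interval with $l\ne0$ contributes an acyclic complex, and the interval with $l=0$ is a single face of dimension $j-1$.

(3) The interval belonging to $l$ adds $t^j/(1-t)^{j+|l|}$ to the Hilbert series. So $\sum h_it^i$ increases by $t^j\sum_{e=0}^m\binom{e+j-1}{j-1}(1-t)^{m-e}$. Now use
\[
 \sum_{e=0}^m\binom{e+j-1}{j-1}\binom{m-e}{i-j}=\binom di.\qedhere
\]
\end{proof}

Next we arrange the faces of $\partial K$ so that they can be put into a shelling. The \textit{tips} of a face $F\in\partial K$ are its last elements in the rows which it meets. Let $\overline F\in\partial K$ be the union of the initial segments of rows which end at the tips. The elements of $\overline F$ other than the tips are called \textit{inner}. There are at most $j-1$ tips, so a $j$-element face $\sigma\in\partial K$ contains an inner element. Let $\iota(\sigma)$ be the smallest one, in the usual order of the integers, and put
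\[
 G_\sigma=\sigma\cup\{x\in\overline\sigma: x\text{ is inner and }x<\iota(\sigma)\}\in\partial K.
\]

\begin{lemma}\label{Collapse}
\begin{enumerate}
\item Every face of $\partial K$ lies in some $G_\sigma$.
\item If $G_\sigma\ne\sigma$ and $v\in\sigma$, then $G_\sigma-v=G_\tau$ for some $j$-element face $\tau\in\partial K$.
\item If $\rho\subseteq G_\sigma$ has $j$ elements and $\rho\ne\sigma$, then $|G_\rho|<|G_\sigma|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F\in\partial K$ have at least $j$ elements. Let $\tau$ be the $j$-set which consists of the tips of $F$ and the largest inner elements of $F$. Then $F\subseteq G_\tau$. This proves (1), since the facets of $\partial K$ have $d-1\ge j$ elements.

For (2), apply this to $F=G_\sigma-v$. The tips of $F$ are the tips of $\sigma$ other than $v$ and, if $v$ is a tip, possibly one new tip. Suppose that $\iota(\tau)>\iota(\sigma)$. Then all elements of $\tau$, except the possible new tip, lie in $\sigma\setminus\{v,\iota(\sigma)\}$. Whether or not $v$ is a tip, this gives $|\tau|\le j-1$, which is false. Hence $\iota(\tau)\le\iota(\sigma)$. An element of $G_\tau\setminus\tau$ is therefore an inner element of $\overline\sigma$ smaller than $\iota(\sigma)$, so it lies in $G_\sigma\setminus\sigma\subseteq F$. Thus $G_\tau=F$.

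In (3), the set $\rho$ lies in $G_\sigma-v=G_\tau$ for some $v\in\sigma$, and we use induction on $|G_\sigma|$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{Real}$]
Adding a disjoint $(d-1)$-simplex raises $b_1$ by $1$ and $h'_1$ by $d$. It changes no other $b_j$ or $h'_j$. So we may assume that $b_1=0$.

\smallskip\noindent
{\bf Step 1: blocks and rows.} By Proposition \ref{Tiling} we can choose $N$ such that, for each $2\le j<d$, the cube $[N]^j$ has a tiling by separated tiles of width $d-j$. Fix these tilings. Choose a prime $\pi>N$ so large that each pair $(P,i)$, where $P$ is a tile of one of the tilings and $i$ is one of its directions, can be given a slope $\lambda(P,i)\in\mathbb F_\pi$ of its own. For a tile $P$ of $[N]^j$ and $w\in\mathbb F_\pi$, the sequence
\[
 l\longmapsto\bigl(P_i(l),\,w+\lambda(P,i)P_i(l)\bigr)\in[N]\times\mathbb F_\pi
\]
is called a \textit{row of degree $j$ and type $(P,i)$}. Different rows lie on different lines of $\mathbb F_\pi^2$, so they have at most one element in common.

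Put $s=N\pi$; this number depends only on $d$. Cut the integers greater than $d$ into consecutive \textit{blocks} $B_1,B_2,\ldots$ of size $s$, and identify each block with $[N]\times\mathbb F_\pi$. Put $W_t=B_1\cup\cdots\cup B_t$. Given $t_1<\cdots<t_j$ and a tile $P$ of $[N]^j$, we obtain a handle by choosing, for each $i$, a row of type $(P,i)$ in $B_{t_i}$. The transversals of all these handles partition $B_{t_1}\times\cdots\times B_{t_j}$. Only handles of this form are used below.

\smallskip\noindent
{\bf Claim.} If a $j$-set $\sigma$ lies in $\partial K$ and in $\partial K'$, for two such handles of degree $j$, then $G_\sigma$ is the same for both.

\smallskip
It suffices to show that each element of $\sigma$ has the same predecessors in its row of $K$ as in its row of $K'$. If a block contains two elements of $\sigma$, they determine the row. There is such a block, so $K$ and $K'$ come from the same tile $P$. Now let $x$ be the only element of $\sigma$ in its block. Say that $x$ has position $l$ in a row of $K$ of type $(P,i)$, and position $l'$ in a row of $K'$ of type $(P,i')$. Then $P_i(l)=P_{i'}(l')$. Also $l,l'<d-j$, because another element of $\sigma$ has positive position in its row. If $i=i'$, the two rows coincide. Otherwise $l=l'=0$, since $P$ is separated. The claim follows.

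\smallskip\noindent
{\bf Step 2: choice of the handles.} Call a set of integers greater than $d$ \textit{$j$-clean} if it has at most one element in each row of degree $i$, for all $p\le i<j$. For $j\le p$, the \textit{candidates} of degree $j$ are all $j$-subsets of $\{d-j+2,d-j+3,\ldots\}$. For $j>p$ they are the $j$-clean $j$-sets. Let $\calS_j$ consist of the first $a_j$ candidates in colexicographic order, and let $\calS_0=\{\emptyset\}$.

For $j\ge p$, let $n_j$ be the largest $t$ such that at most $a_j$ candidates of degree $j$ lie in $[d+st]$. Then $\calS_j$ contains all $j$-clean $j$-subsets of $W_{n_j}$. The number of candidates in $[d+st]$ lies between $s^j\binom tj$ and $\binom{st+d}j$, so
\[
 sn_j=\|a_j\|_j+O(1).
\]
For $p\le j<d$, put $u_j=n_{j+1}+1$ if $a_{j+1}>0$, and $u_j=0$ otherwise. All members of $\calS_{j+1}$ lie in $W_{u_j}$.

Suppose that $(b_j,a_{j+1})\ne(0,0)$, so that $a_j\ge1$. By Lemma \ref{Norm}, $su_j\le\|g_j\|_j+O(1)$. Hence
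\[
 s^j\binom{u_j}j\le g_j+O(a_j^{\,1-1/j}),\qquad s^j\binom{n_j}j\ge a_j-O(a_j^{\,1-1/j}),
\]
with constants which do not depend on $C$. If $C$ is large enough, then
\begin{equation}\label{eq:room}
 s^j\binom{n_j}j-s^j\binom{u_j}j>\binom djb_j,\qquad\text{and in particular}\quad u_j<n_j.
\end{equation}
So we can choose $b_j$ handles of degree $j$ which lie in $W_{n_j}$ and whose last block is not in $W_{u_j}$. Do this for each $p\le j<d$.

Call a $j$-set \textit{special} if it lies in $\partial K$ for a chosen handle $K$ of degree $j$. A special set has two elements in a row of degree $j$, so it is not $(j+1)$-clean. Special sets and transversals of chosen handles of degree $j$ are $j$-clean, since different rows share at most one element. Hence they belong to $\calS_j$. Call the remaining members of $\calS_j$ \textit{plain}, and put $G_\sigma=\sigma$ for them. All members of $\calS_j$ are plain when $j<p$ or $j=d$.

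\smallskip\noindent
{\bf Step 3: a shellable complex.} For each plain or special set $\sigma$, put
\[
 F_\sigma=[\,d-|G_\sigma|\,]\cup G_\sigma .
\]
This $d$-set is well defined by the Claim. List these sets by increasing $|\sigma|$ and, for equal $|\sigma|$, by increasing $|G_\sigma|$. We check that this is a shelling with distinguished subsets $\sigma$. Let $\sigma\in\calS_j$.

(S1) Let $v\in\sigma$. If $G_\sigma\ne\sigma$, then $F_\sigma-v\subseteq F_\tau$ for the earlier special set $\tau$ of Lemma \ref{Collapse}(2). If $G_\sigma=\sigma$, it suffices to show that $[d-j+1]\cup(\sigma-v)$ is an earlier member of the list. For $j\le p$ this is Lemma \ref{Colex}. For $j>p$, the set $\sigma-v$ is $j$-clean and lies in $W_{u_{j-1}}\subseteq W_{n_{j-1}}$. So it belongs to $\calS_{j-1}$, and it is neither special nor a transversal of a chosen handle. It is therefore plain, as required.

(S2) Let $\sigma$ be any member of $\calS_j$, possibly a transversal. Suppose that $\sigma\subseteq F_\tau$ with $\tau\ne\sigma$ and $i=|\tau|\le j$. All elements of $\sigma$ are at least $d-j+2$. If $\tau$ is plain, then the set of such elements in $F_\tau$ has fewer than $j$ members when $i<j$, and equals $\tau$ when $i=j$. So $\tau$ is special. If $i<j$, then $j>p$, and the $j$-clean set $\sigma$ lies in $G_\tau$. This is impossible, since $G_\tau$ is covered by $i-1$ rows of degree $i$. Hence $i=j$ and $\sigma\subseteq G_\tau$. Then $\sigma$ is special, and $F_\sigma$ precedes $F_\tau$ by Lemma \ref{Collapse}(3). This proves (S2).

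Let $\Gamma$ be the resulting shellable complex. It satisfies
\begin{equation}\label{eq:hGamma}
 h_j(\Gamma)=a_j-\binom djb_j\quad(1\le j<d),\qquad h_d(\Gamma)=a_d.
\end{equation}

\smallskip\noindent
{\bf Step 4: attaching the handles.} Let $K$ be a chosen handle of degree $j$. By Lemma \ref{Collapse}(1), $\partial K\subseteq\Gamma$. We show that a transversal $\sigma$ of $K$ lies neither in $\Gamma$ nor in another chosen handle.

The proof of (S2) shows that $\sigma\not\subseteq F_\tau$ when $|\tau|\le j$. By \eqref{eq:room}, the sets $G_\tau$ with $|\tau|>j$ and the chosen handles of degree greater than $j$ lie in $W_{u_j}$, while $\sigma$ does not. A handle of smaller degree meets fewer than $j$ blocks. Finally, a handle of degree $j$ which contains $\sigma$ has it as a transversal, and so equals $K$.

Thus $K$ meets the union of $\Gamma$ and the other chosen handles exactly in $\partial K$. Let $\Delta$ be the union of $\Gamma$ and all chosen handles. By Lemma \ref{Handle}(1), its vertex links are shellable. By Lemma \ref{Handle}(2), $H_{j-1}(\Delta,\Gamma;\Z)\cong\Z^{b_j}$ for $j<d$, and $H_{d-1}(\Delta,\Gamma;\Z)=0$. The reduced homology of $\Gamma$ is $\Z^{a_d}$, in dimension $d-1$. So the long exact sequence of the pair gives $\widetilde H_{j-1}(\Delta;\Z)\cong\Z^{b_j}$ for all $j$.

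By Lemma \ref{Handle}(3) and \eqref{eq:hprime}, a handle of degree $j$ contributes $\binom dj$ to $h'_j$. For $i>j$ it contributes $(-1)^{i-j}\binom di+(-1)^{i-j-1}\binom di=0$ to $h'_i$. Together with \eqref{eq:hGamma}, this gives $h'(\Delta)=a$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{Main}
There is a constant $C'=C'(d)$ such that for every admissible pair $(a,b)$ there is a $(d-1)$-dimensional complex $\Delta$, Buchsbaum over every field, with
\[
 b_j(\Delta)=b_j,\qquad a_j\le h'_j(\Delta)\le a_j+C'a_j^{\,1-1/j}\qquad(1\le j\le d).
\]
\end{thm}

\begin{proof}
Put $a'_j=0$ if $a_j=0$, and $a'_j=a_j+\lceil C_ja_j^{1-1/j}\rceil$ otherwise. Here $C_d=0$, and the constants $C_{d-1},\ldots,C_1$ are chosen in this order, as follows.

Let $j<d$ and $a_j\ge1$, and put $g=a_j-\binom djb_j$. By concavity of the root and Lemma \ref{Norm},
\[
 \|a'_{j+1}\|_{j+1}\le\|a_{j+1}\|_{j+1}+O(1)\le\|g\|_j+O(1).
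\]
By Lemma \ref{Norm} again, $a'_{j+1}\le x\mac j$ for some integer $0\le x\le g+O(a_j^{1-1/j})$. The implied constants depend only on $d$ and $C_{j+1}$. We have $a'_j\le(C_j+2)a_j$, and $(C_j+2)^{1-1/j}$ is sublinear in $C_j$. So for large $C_j$,
\[
 a'_j-\binom djb_j-\bigl\lceil C(a'_j)^{1-1/j}\bigr\rceil\ge x.
\]
If $a_j=0$, then $b_j=a'_{j+1}=0$. Hence Theorem \ref{Real} applies to $(a',b)$ with $p=2$, and $\Delta$ is Buchsbaum by Theorem \ref{Schenzel}.
\end{proof}

Given $b\in\Z_{\ge0}^d$, put $c_d=b_d$ and, for $j=d-1,\ldots,1$,
\[
 c_j=\binom djb_j+\min\{x\ge0:x\mac j\ge c_{j+1}\}.
\]

\begin{cor}\label{Vertices}
The least number of vertices of a $(d-1)$-dimensional Buchsbaum complex with Betti numbers $b$ lies between $d+c_1$ and $d+c_1+C'$.
\end{cor}

\begin{proof}
The vector $(c_1,\ldots,c_d)$ is the componentwise smallest $a$ for which $(a,b)$ is admissible. Apply Theorems \ref{NovikSwartz} and \ref{Main}.
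\end{proof}

\section{Examples}

We first construct rings with linear resolution. Then we give two families of admissible pairs which are not realized.

\subsection{Rings with linear resolution}

\begin{thm}\label{Linear}
There is an integer $c_0=c_0(d)$ with the following property. Let $2\le q\le d$, $c>c_0$ and $0\le h\le h_{c-c_0,d,q}$ be integers. Then there is a $d$-dimensional Buchsbaum Stanley--Reisner ring $A$ of codimension $c$, with $q$-linear resolution, such that $\dim_kH^{q-1}_{\fraM}(A)=h$.
\end{thm}

\begin{proof}
Put $r=q-1$. Let $a_j=\binom{c+j-1}j$ for $j\le r$ and $a_j=0$ for $j>r$. Let $b_r=h$, and let the other $b_j$ be zero. Take $c_0\ge(C+1)\,d!$. Since $a_r\le c^r$, we have
\[
 a_r-\binom drh\ge\binom{c+r-1}r-\binom{c-c_0+r-1}r\ge\frac{c_0c^{r-1}}{r!}\ge\bigl\lceil Ca_r^{\,1-1/r}\bigr\rceil .
\]
So Theorem \ref{Real} applies with $p=\max\{2,r\}$. Let $A=k[\Delta]$ be the resulting ring.

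For $j\le r$ we have $h_j=h'_j=\binom{c+j-1}j$, so the defining ideal of $A$ has no elements of degree less than $q$. By Theorem \ref{Schenzel}, $[A/Q]_q=0$. Hence the initial degree of $A$ is $q$, and $\fraM^q=Q\fraM^{q-1}$. By a theorem of Eisenbud and Goto \cite{EG} (see \cite[Theorem 2.5]{GY}), a Buchsbaum algebra with these two properties has $q$-linear resolution.
\end{proof}

\begin{remark}
The ring $A$ has multiplicity $\binom{c+q-1}{q-1}-h\binom{d-1}{q-1}$. This exceeds the lower bound of \cite[Theorem 3.2]{GY} by $\binom d{q-1}(h_{c,d,q}-h)$. For the largest $h$ allowed above, the excess is $O(c^{q-2})$, while the multiplicity has order $c^{q-1}$. So that bound is asymptotically sharp among Stanley--Reisner rings, for all $2\le q\le d$.
\end{remark}

One cannot take $c_0=0$ in general. The next proposition extends a theorem of Singh \cite{Si} from manifolds to Buchsbaum complexes. Its proof follows his method of studying the trees which the vertices define in the dual graph.

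\begin{prop}\label{Pell}
Let $d\ge4$ and $c\ge1$ satisfy $c(c+1)=2d(d-1)$, so that $h_{c,d,3}=2$. Then there is no $d$-dimensional Buchsbaum Stanley--Reisner ring of codimension $c$ with $3$-linear resolution and $b_2=2$.
\end{prop}

The equation can be written as $(2c+1)^2-2(2d-1)^2=-1$. It has infinitely many solutions, beginning with $(c,d)=(20,15)$ and $(119,85)$.

\begin{proof}
Suppose that $k[\Delta]$ is such a ring, and put $n=c+d$. Note that $n>2d$. Since $b_2=h_{c,d,3}$, a theorem of Terai and Yoshida (\cite{TY1}; see \cite[Theorem 5.9]{GY}) shows that $\Delta$ has $f=n(c+1)/d=c+2d-1$ facets and that every vertex link has $2$-linear resolution. Each link is Cohen--Macaulay and has $n-1$ vertices. By Fr\"oberg's theorem \cite{Fr}, it is built from one facet by repeatedly attaching a facet with a new vertex along a face of codimension one. In particular, it has $c+1$ facets.

Let $G$ be the inclusion graph whose nodes are the facets of $\Delta$ and those $(d-1)$-element faces which lie in at least two facets. Let $G_v$ be the subgraph induced on the nodes which contain the vertex $v$. The description of the links shows that every $G_v$ and every $G_u\cap G_v$ is a nonempty tree. Hence $G$ is connected. It has no node of degree less than $2$, since such a node would be a facet with a vertex in no other facet.

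Let $G$ have $f+g$ nodes and $e$ edges. Summing the Euler characteristics of the trees $G_v$ gives $df+(d-1)(g-e)=n$. Thus $e-g=nc/(d-1)=c+2d$, and $G$ has cycle rank $e-g-f+1=2$. So at most two nodes have degree greater than $2$. As $n>2d$, some vertex $v$ lies in no such node. Then $G_v$ is a path of nodes of degree $2$, and $G$ has a cycle $Z$ disjoint from it. The number $\ell$ of facets on $Z$ satisfies
\[
 \ell\le f-(c+1)=2d-2.
\]

Suppose that some $G_u\cap Z$ is disconnected. Then $G_u$ contains a path which joins two nodes of $Z$ and otherwise avoids $Z$. The union of $Z$ and this path has cycle rank $2$, so it is all of $G$. Hence $G_u$ contains $G_v$ as well as a facet on $Z$. This is impossible, since $u$ and $v$ each lie in exactly $c+1$ facets.

So each nonempty $G_u\cap Z$ is a proper arc of $Z$. Two such arcs $G_u\cap Z$ and $G_{u'}\cap Z$ have connected or empty intersection, because it is the intersection of the subtrees $G_u\cap Z$ and $G_u\cap G_{u'}$ of $G_u$. Orient $Z$. Exactly one arc begins at each facet, so there are $\ell$ arcs. Every facet lies on $d$ arcs, so some arc $I$ contains at least $d$ facets. The $d$ arcs through the first facet of $I$ and the arcs which begin at its later facets are all different, because their intersections with $I$ are connected. Hence $\ell\ge2d-1$, a contradiction.
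\end{proof}

\subsection{The size of the error term}

Fix $2\le j\le d-2$. For $c\ge1$ put
\[
 a_i=\binom{c+i-1}i\quad(i\le j),\qquad a_i=\binom{c+i-2}i\quad(i=j+1,\,j+2),
\]
and $a_i=0$ for $i>j+2$. Put $b_j=\bigl\lfloor\binom{c+j-2}{j-1}/\binom dj\bigr\rfloor$ and $b_d=a_d$, and let the other $b_i$ be zero. The pair $(a,b)$ is admissible, since $a_j-\binom djb_j\ge\binom{c+j-2}j$.

\begin{thm}\label{Sharp}
There is a constant $\gamma>0$ such that, for all large $c$, every $(d-1)$-dimensional Buchsbaum complex $\Delta$ with $c+d$ vertices and $b(\Delta)=b$ satisfies
\[
 |h'_i(\Delta)-a_i|\ge\gamma\,a_i^{\,1-1/i}\qquad\text{for $i=j+1$ or $i=j+2$.}
\]
\end{thm}

\begin{proof}
Put $r=j+1$ and $n=c+d$. If the assertion fails, there is a sequence of such complexes with $c\to\infty$ and $h'_i=a_i+o(c^{i-1})$ for $i=r,r+1$.

Put $\delta_i=\binom{c+i-1}i-h_i$. The number of non-faces of size $i\le d$ is $\sum_{t\le i}\binom{d-t}{i-t}\delta_t$. For $i\le j$ we have $h_i=h'_i$, and Theorem \ref{NovikSwartz} and Lemma \ref{Norm} give $\delta_i=O(c^{i-1})$. For $i=r,r+1$ we have $h_i=h'_i+O(c^{j-1})$, so that $\delta_i=(1+o(1))\binom n{i-1}$. Hence there are $(1+o(1))\binom n{i-1}$ non-faces of size $i$, for $i=r$ and for $i=r+1$.

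Let $\mathcal N$ be the family of non-faces of size $r$. Let $x_v\binom n{r-1}$ be the number of its members which contain $v$, so that $\sum_vx_v=r+o(1)$.

\smallskip\noindent
{\bf Claim.} $\max_vx_v\ge1-o(1)$.

\smallskip
For an $(r+1)$-set $T$, let $\nu(T)$ be the number of members of $\mathcal N$ in $T$. Let $\kappa(T)$ be the number of $v\in T$ such that all $r$-subsets of $T$ through $v$ belong to $\mathcal N$. Then $\nu(T)\le r-1+\kappa(T)$, and $\nu(T)=0$ if $T$ is a face. Since $\sum_T\nu(T)=(n-r)|\mathcal N|=(r+o(1))\binom nr$, we get
\[
 \sum_T\kappa(T)\ge(1-o(1))\binom nr.
\]
By Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{Lo}, a family of $\mu$ sets of size $r-1$ contains all the $(r-1)$-subsets of at most $((r-1)!\,\mu)^{r/(r-1)}/r!$ sets of size $r$. So $v$ contributes at most $x_v^{r/(r-1)}n^r/r!$ to the last sum, and
\[
 \sum_vx_v^{r/(r-1)}\ge1-o(1).
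\]
Fix $\eta>0$. The vertices with $x_v<\eta$ contribute at most $r\eta^{1/(r-1)}+o(1)$ here. The number of the other vertices is bounded in terms of $\eta$, and any two of them lie together in only $O(n^{r-2})$ sets of size $r$. So their numbers $x_v$ add up to at most $1+o(1)$. Hence $(\max_vx_v)^{1/(r-1)}\ge1-r\eta^{1/(r-1)}-o(1)$, and the claim follows on letting $\eta\to0$.

\smallskip
Let $\Gamma$ be obtained from $\Delta$ by deleting a vertex $v$ with $x_v\ge1-o(1)$. Then $\Gamma$ has only $o(n^j)$ non-faces of size $j+1$, and some vertex $w$ of $\Gamma$ lies in only $o(n^{j-1})$ of them. So only $o(n^{j-1})$ faces of $\Gamma$ of size $j$ lie outside the closed star of $w$. As this star is contractible, $\dim_k\widetilde H_{j-1}(\Gamma;k)=o(n^{j-1})$.

On the other hand, $H_{j-1}(\Delta,\Gamma;k)\cong\widetilde H_{j-2}(\link_\Delta v;k)=0$, because the link is Cohen--Macaulay of dimension $d-2$. Hence $\widetilde H_{j-1}(\Gamma;k)$ maps onto $\widetilde H_{j-1}(\Delta;k)$. The dimension $b_j$ of the latter has order $n^{j-1}$, which is a contradiction.
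\end{proof}

The obstruction in Theorem \ref{Sharp} needs two consecutive entries of $h'$ above the homology to be nearly as large as possible. The one in Proposition \ref{Pell} occurs for $c$ of the same order as $d$. Neither applies to the following question, which our method does not answer.

\begin{quest}\label{Open}
Fix $3\le q\le d$. Does Theorem \ref{Linear} hold with $c_0=0$ for all sufficiently large $c$?
\end{quest}

\end{document}
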